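\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\LL}{\mathrm{ll}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{p^{\mathrm{Ch}}}
\newcommand{\pb}{p^{\mathrm{bin}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\title{A lighter hammer: Simes inequalities for i.i.d.\ averages\\
under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Occam's hammer controls the proportion of failed bounds in a data-dependent
set of objects, at the price of a prior on the size of the set. This price
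is the factor $\log m$ of the Benjamini--Yekutieli procedure, and the term
$\log n$ in bounds for randomized classifiers. We show that almost none of
it has to be paid when the statistics are counts from an i.i.d.\ sample.
For every sample size, number of objects and dependence between the objects,
Chernoff $p$-values satisfy the Simes inequality up to a universal constant,
and exact binomial $p$-values satisfy it up to a power of an iterated
logarithm. For binomial and sign tests, false discovery rate control under
arbitrary dependence therefore costs a power of $\log\log m$ in place of
$\log m$. For classifiers, $\log n$ disappears from the pointwise bound for
set outputs and from the PAC-Bayes bound with any R\'enyi divergence of order
greater than one.
\end{abstract}

\section{Introduction}

Suppose that each object in a pool comes with its own confidence bound, and
that an algorithm selects a set of objects after seeing the data. Blanchard
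and Fleuret \cite{BF} showed how to control the proportion of selected objects
whose bound fails. Their device, Occam's hammer, needs no assumption on the
joint behavior of the objects, but it shares the confidence among all possible
sizes of the output. With $m$ hypotheses it gives back the
Benjamini--Yekutieli (BY) procedure \cite{BY}, whose level is lower than that
of Benjamini and Hochberg (BH) \cite{BH} by a factor of about $\log m$. With
classifiers and $n$ examples it produces a term $\log n$, as PAC-Bayes bounds
do \cite{Mau}.

For completely arbitrary $p$-values this loss is unavoidable \cite{Hom,BF}.
Blanchard and Fleuret observed, however, that their extremal example misses
the case that matters in applications, where the statistics are averages over
an i.i.d.\ sample, and they left the sharpness of the hammer in that case
open. They proposed Gaussian processes as a first model. For Gaussian
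statistics the subject has recently become very active
\cite{Dob,Lei,Wei,Zha}. A Gaussian approximation is of no help, though, when
the pool is exponentially large in $n$, which is the usual situation in
learning theory, or when the counts are small. On the learning side, whether
the term $\log n$ can be removed is a question going back to Langford; see
\cite{Foo}.

We treat i.i.d.\ averages directly. The observations are independent, while
the features attached to one observation may depend on each other in any way.
We prove that independence of the observations is by itself enough to make
the size prior unnecessary for Chernoff bounds, and to reduce its cost to a
power of an iterated logarithm for exact binomial bounds. The result is
non-asymptotic and involves no relation between $n$ and $m$. The next section
states it and explains the mechanism. We then give the applications and
discuss tightness. The main proof is in the appendix.

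\section{Main result}

\subsection{Setting}

Let $X=(X_1,\dots,X_n)$ be an i.i.d.\ sample from a distribution $P$ on a
space $\mathcal Z$, and let $\pi$ be a probability distribution on a pool
$\HH$.

\medskip\noindent
{\bf Assumption A:} each $h\in\HH$ has a loss
$\ell_h:\mathcal Z\to\{0,1\}$, and $\ell_h(z)$ is jointly measurable in
$(h,z)$.

\medskip
Put $L_h=\E\,\ell_h(X_1)$ and $N_h=\sum_j\ell_h(X_j)$. Let $\kl(q\|L)$ be the
Kullback--Leibler divergence between Bernoulli laws, and let $\kl_+(q\|L)$
equal $\kl(q\|L)$ if $q<L$ and $0$ otherwise. The Chernoff and the exact
binomial $p$-values of $h$ are
\[
\pc_h=\exp\big(-n\,\kl_+(N_h/n\,\|\,L_h)\big),\qquad
\pb_h=\sum_{k\le N_h}\binom nk L_h^k(1-L_h)^{n-k}.
\]
Chernoff's bound says that $\pb_h\le\pc_h$.

\subsection{The Simes ratio}
\label{ratio}

For a family of $p$-values, define the {\em Simes ratio}
\[
\Psi=\sup_{0<t\le1}\frac{\pi\{h:p_h\le t\}}{t}.
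\]
For independent $p$-values and uniform $\pi$, the Simes inequality \cite{Sim}
gives $\PP(\Psi\ge1/\delta)\le\delta$. The ratio controls all set outputs at
once. Whatever the set $A$, the $\pi$-proportion of its elements with
$p_h\le\alpha\pi(A)$ is at most $\min(1,\alpha\Psi)$. This proportion is the
false prediction rate of \cite{BF}, for the level function that ignores the
size prior. A tail bound becomes a bound in expectation through
\begin{equation}
\label{link}
\Big(\PP(Y>y)\le a/y\ \text{ for all }y>0\Big)
\ \Longrightarrow\ \E\min(1,Y)\le a\log(e/a),
\end{equation}
valid for $Y\ge0$ and $0<a\le1$. This is the computation behind the
FDR-linking theorem of Su \cite{Su}.

\subsection{Warming up: likelihood ratios}

Consider first a mixture over $h$ of likelihood ratios, each of which lowers
the error rate of $h$. Redrawing some of the observations weakens all these
tilts at once, so the mixtures at successive levels form the orbit of a
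reversible Markov operator. Such orbits are easy to control, even when mass is
added along the way.

\begin{proposition}
\label{maximal}
Let $S$ be a self-adjoint Markov operator on a finite probability space.
Suppose that $U_0=0$, and that $U_j\ge SU_{j-1}$ and $\E U_j\le1$ for
$1\le j\le J$. Then for all $\lambda>0$,
\[
\PP\big(\max_jU_j\ge\lambda\big)\le16(1+\log_2J)^2/\lambda .
\]
\end{proposition}
\begin{proof}
Write $f^*=\sup_{r\ge0}S^rf$ for $f\ge0$. Rota's theorem \cite{Rot} gives
$\|\sup_rS^{2r}f\|_2\le2\|f\|_2$. Applying it to $f$ and $Sf$ gives
$\|f^*\|_2\le4\|f\|_2$.

The functions $\tilde U_j=\min(U_j,\lambda)$ satisfy
$\tilde U_j\ge S\tilde U_{j-1}$. For a dyadic interval $I=(a,b]\subset(0,J]$
put $f_I=\tilde U_b-S^{b-a}\tilde U_a$. Then $0\le f_I\le\lambda$ and
$\E f_I=\E\tilde U_b-\E\tilde U_a$. Hence $\sum_I\E f_I^2\le\lambda$, where the
sum is over the intervals of one given length. Splitting $(0,j]$ according to
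the binary expansion of $j$ and telescoping, we get
\[
\max_j\tilde U_j\le\sum_{0\le i\le\log_2J}\Big(\sum_{|I|=2^i}(f_I^*)^2\Big)^{1/2}.
\]
Each term has $L^2$ norm at most $4\sqrt\lambda$, and Chebyshev's inequality
concludes.
\end{proof}

This is the Rademacher--Menshov decomposition, and we claim no novelty for it.
A logarithmic weak-type bound for the heat semigroup was proved by other
means by Spector and Stockdale \cite{SS}.

\subsection{General case}

A likelihood ratio averages over many levels, whereas a $p$-value singles one
out. Comparing the two directly, as is done for spheres of the hypercube in
\cite{HKS}, loses a power of $\log(1/t)$ at level $t$. Our main result avoids
this loss. Write $\LL(t)=\log\log(e^e/t)$.

\begin{theorem}
\label{main}
There is a universal constant $C$ such that, under assumption {\bf (A)} and
for every $\delta\in(0,1)$, the following holds with probability at least
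$1-\delta$. For all $t\in(0,1]$ simultaneously,
\[
\pi\{h:\pc_h\le t\}\le\frac{C\,t}{\delta}
\qquad\text{and}\qquad
\pi\{h:\pb_h\le t\}\le\frac{C\,t\;\LL(t)^8}{\delta}.
\]
\end{theorem}

\noindent{\bf Comments.} For one fixed $t$, Markov's inequality gives
$t/\delta$. The theorem says that all levels together cost hardly more than
one. The constant depends on none of $n$, $P$, $\HH$ and $\pi$.

The proof plants an object with few errors and lets the sample be redrawn
little by little. We start a clock when the planted sample first becomes only
moderately atypical. Soon afterwards the planted object has almost no close
copies of significant weight, since a group of copies would make the recent
past of the sample too atypical. Objects that are not close react differently
to the redrawing. Their counts therefore spread out, and the weight cannot
concentrate on one level. The width of the spreading matches the uncertainty
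in the clock, and this reduces the problem to Proposition \ref{maximal}.

The theorem extends to losses in $[0,1]$, with $12C$ in place of $C$, if
$N_h$ is defined as $\lceil\sum_j\ell_h(X_j)\rceil$. Indeed, attach
independent uniform variables $\xi_j$ to the observations, and use the binary
losses $\ind{\xi_j\le\ell_h(X_j)}$, which have the same means. Given $X$, the
new count of $h$ is at most $N_h$ with probability at least $1/2$ \cite{JS}.
So for any $t=t(X)$, with conditional probability at least $1/3$, a quarter of
the mass of $\{p_h\le t\}$ keeps a $p$-value of at most $t$.

\section{Applications}

In this section $C\ge1$ is the constant of Theorem \ref{main}.

\subsection{Randomized classifiers: bounds without $\log n$}

Here $\HH$ is a set of classifiers, $L_h$ is the generalization error and
$\hat L_h=N_h/n$ is the training error. We write $L_Q$ and $\hat L_Q$ for
their averages under a distribution $Q$, and $D_a(Q\|\pi)$ for the R\'enyi
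divergence of order $a$.

\begin{proposition}
\label{classif}
Let $\delta\in(0,1)$.

(i) Let an algorithm return a probability density $\theta_X$ with respect to
$\pi$, and let $h$ be drawn from $\theta_X\pi$. Put
$\mathrm{rk}(h)=\pi\{h':\theta_X(h')\ge\theta_X(h)\}$. With probability at
least $1-\delta$ over $X$ and $h$,
\[
\kl_+(\hat L_h\|L_h)\le\frac1n\Big(\log\frac1{\mathrm{rk}(h)}
+\log\frac{2C\log(e/\delta)}{\delta}\Big).
\]

(ii) With probability at least $1-\delta$, for all $Q$ and all $a>1$,
\[
\kl_+(\hat L_Q\|L_Q)\le\frac1n\Big(D_a(Q\|\pi)+\frac a{a-1}
+\log\frac C\delta\Big).
\]
\end{proposition}
\begin{proof}
Let $\Psi$ be the Simes ratio of the Chernoff $p$-values.

(i) Let $A_y=\{\theta_X>y\}$. Then
$\theta_X\pi=\int_0^\infty\pi(\cdot\cap A_y)\,dy$, and
$\mathrm{rk}(h)\le\pi(A_y)$ on $A_y$. Given $X$, the probability that
$\pc_h\le\alpha\,\mathrm{rk}(h)$ is thus at most
$\int\alpha\Psi\pi(A_y)\,dy=\alpha\Psi$. Apply \eqref{link} with
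$C\alpha=\delta/(2\log(e/\delta))$.

(ii) By H\"older's inequality,
$Q\{\pc_h\le e^{-y}\}\le(e^{D_a}\Psi e^{-y})^{(a-1)/a}$. Integrating over
$y\ge0$ the smaller of this quantity and $1$ gives
$\int\log(1/\pc_h)\,dQ\le D_a+\log\Psi+a/(a-1)$. We conclude by joint
convexity of $\kl_+$.
\end{proof}

\noindent{\bf Comparison with earlier bounds.} If $h$ is drawn from $\pi$
restricted to a data-dependent set, then $1/\mathrm{rk}(h)=\theta_X(h)$. Part
(i) is then the pointwise bound of \cite[Proposition 3]{BF}, with $\log n$
replaced by a term free of $n$. The R\'enyi bounds of \cite{Beg} rest on the
moment $\E\,e^{n\kl(\hat L_h\|L_h)}$, which is of order $\sqrt n$ \cite{Mau}.
Part (ii) dispenses with it, and keeps the coefficient $1$ in front of the
divergence. It does not reach the Kullback--Leibler case $a=1$ discussed in
\cite{Foo}.

\subsection{Multiple testing: distribution-free control without $\log m$}

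We observe $n$ i.i.d.\ vectors of $m$ binary features and test the hypotheses
$L_h\ge L_h^0$, using $p$-values computed at $L_h^0$. This includes sign tests
for the medians, or other quantiles, of the coordinates of an arbitrary random
vector. The BH procedure at level $\alpha$ rejects the largest set $A$ such
that $p_h\le\alpha|A|/m$ for all $h\in A$.

\begin{proposition}
\label{fdr}
For all $n$ and $m$ and every joint law of the features, the false discovery
rate of BH at level $\alpha$ is at most $a\log(e/a)$ whenever $a\le1$. Here
$a=C\alpha$ for Chernoff $p$-values, and $a=C\alpha\,\LL(\alpha/m)^8$ for exact
binomial $p$-values.
\end{proposition}
\begin{proof}
Let $\pi$ be uniform. The $p$-value of a true hypothesis is at least the one
computed at $L_h$. If $A\neq\emptyset$, put $t=\alpha|A|/m\ge\alpha/m$. The
false discovery proportion is at most $\alpha\,\pi\{p_h\le t\}/t$, with $p_h$
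computed at $L_h$. Apply Theorem \ref{main} and \eqref{link}.
\end{proof}

For a fixed target rate, it therefore suffices to run BH on exact $p$-values
at a level of order $(\log\log m)^{-8}$, where BY uses a level of order
$1/\log m$. With Chernoff $p$-values the level need not depend on $m$ at all.
Two-sided tests are covered by listing both $\ell_h$ and $1-\ell_h$.

\section{Tightness -- sets and densities}

Take $m$ objects, exact binomial bounds, and the size prior that yields the BY
procedure. The hammer bounds the expected false prediction rate of a set
output by $\delta$. By Theorem \ref{main} and \eqref{link}, for fixed $\delta$
this rate is in fact $O((\log\log m)^9/\log m)$, uniformly in $n$, in $P$ and
in the algorithm. So for set outputs, which are the subject of the sharpness
question of \cite{BF}, the hammer is far from sharp on i.i.d.\ counts.

General densities behave differently: in Proposition \ref{classif}(i) one
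cannot replace $1/\mathrm{rk}(h)$ by the smaller quantity $\theta_X(h)$.

\begin{proposition}
For all large $n$ there are a problem and an algorithm such that, with
probability at least $1/2$, we have $\theta_X(h)\ge1$ and
\[
n\,\kl_+(\hat L_h\|L_h)\ge\log\theta_X(h)+\tfrac12\log n-O(1).
\]
\end{proposition}
\begin{proof}
Let the inputs be uniform on $n^2$ points, with independent fair labels, and
let $\pi$ be uniform on all classifiers. Every $L_h$ equals $1/2$. With
probability at least $1/2$ the inputs are distinct, and then $N_h$ has law
$\Bin(n,1/2)$ under $\pi$. On this event take
$\theta_X(h)=\ind{N_h\le n/4}/(Z\pc_h)$. The normalizing constant is
$Z=\sum_{k\le n/4}\PP(\Bin(n,k/n)=k)$, which is of order $\sqrt n$ by
Stirling's formula. On the support of $\theta_X$, $1/\pc_h$ is exponentially
large in $n$, so both claims follow.
\end{proof}

\section{Conclusion}

The worst case that forces a size prior on Occam's hammer cannot be realized
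by counts over independent observations, however the objects depend on each
other. Three points remain open. We do not know whether the factor $\LL(t)^8$
can be removed for exact $p$-values. We do not obtain a constant overhead in
the Kullback--Leibler form of the PAC-Bayes bound. Finally, our constant $C$
is large and has not been computed, so that a smaller one would be needed for
use at moderate $m$ and $n$.

\section{Appendix -- proofs}

The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, are now
universal constants that may change from line to line. The number $s_0$ is a
large universal power of $2$. We use Bernstein's inequality, also in
Freedman's martingale form \cite{Fre,vdG}: a martingale starting at $0$, with
jumps at most $K$ and predictable variation at most $\sigma^2$, leaves
$[-y,y]$ with probability at most $2\exp(-y^2/(2\sigma^2+2Ky))$.

\subsection{The estimate for one block}

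We first treat objects whose levels can be synchronized.

\begin{defn}[Block]
A block of scale $s\ge s_0$ is a finite family of binary losses on a finite
space $\mathcal Z$, with weights $\pi(h)$ and risks $L_h\in(0,1)$, together
with an integer $T\ge1$ and numbers $0<\tau_*\le1/20$, $0<\kappa\lesssim1$,
$\beta_h\in(0,1]$ and $g_h>0$. Put
\[
\eta=T/n,\qquad q_h(\tau)=L_h-g_he^{-\tau},\qquad
u_h(\tau)=n\,\kl(q_h(\tau)\|L_h).
\]
For all $h,h'$ and all $\tau\in[-\tau_*,2\tau_*]$ we require $q=q_h(\tau)>0$
and:
\begin{itemize}
\item[(B1)] $\tau_*\asymp s^2\eta$, \ $\beta_hg_h\asymp1/T$, \ and \
$n\beta_h^2q(1-q)\asymp s^2$.
\item[(B2)] Both $\beta_h^2L_h(1-L_h)$ and $\beta_h^2q(1-q)$ are
$\lesssim\kappa/T$. Moreover, either the first is $\asymp\kappa/T$ throughout
the block (case P), or the second is (case S).
\item[(B3)] $|u_h(\tau)-u_{h'}(\tau)|\lesssim1$.
\end{itemize}
The {\em core} of $h$ is the interval $[nq_h(\tau_*/4),nq_h(3\tau_*/4)]$. Its
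{\em range} is the interval $[nq_h(-\tau_*),nq_h(2\tau_*)]$.
\end{defn}

\begin{proposition}
\label{block}
For a block of total weight $|\pi|$, let
\[
A=\sup_{l\in\mathbb N}\ s\,e^l\,\pi\big\{h:\ N_h\text{ is in the core of }h,\ \
l\le\log(1/\pc_h)<l+1\big\}.
\]
Then $\PP(A>\lambda)\lesssim|\pi|(\log s)^4/\lambda$ for all $\lambda>0$.
\end{proposition}

\noindent{\bf Proof.} We may assume $|\pi|=1$. Let $b=C_1\log s$, where the
universal constant $C_1$ is chosen large, and $s_0$ is chosen after it. Fix
$\lambda>0$. We show that $A\lesssim b^2\lambda$ outside an event of
probability $\lesssim b^2/\lambda$.

\medskip\noindent{\em Step 0: the planted process.}
For $\tau\ge0$ let $e_h^\tau(z)$ equal $q_h(\tau)/L_h$ if $\ell_h(z)=1$, and
$(1-q_h(\tau))/(1-L_h)$ otherwise. For $x\in\mathcal Z^n$ put
\[
E_h^\tau(x)=\prod_je_h^\tau(x_j),\qquad M^\tau=\sum_h\pi(h)E_h^\tau .
\]
Let $X(\tau)$, $\tau\ge0$, be the process in which each coordinate is redrawn
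from $P$ at the rings of its own Poisson clock of rate $1$. Let $R_\tau$ be
the total number of rings up to time $\tau$. Under $\St$ the process is
stationary, with $X(0)\sim P^n$. Under $\QQ$ we first draw $h\sim\pi$, and
then $X(0)\sim E_h^0P^n$. The process is reversible with respect to $P^n$, and
its transition operator over a time $\sigma$ maps $E_h^\tau$ to
$E_h^{\tau+\sigma}$. Thus under $\QQ$ the pair $(h,X(\tau))$ has density
$\pi(h)E_h^\tau(x)$. All densities in $x$ are taken with respect to $P^n$.

The {\em occupation measure} is $\eta^{-1}d\tau\otimes\QQ$, with
$\tau\in[0,\tau_*]$. Its total mass is $\asymp s^2$, and under it
$(h,X(\tau))$ has density
\[
D(h,x)=\frac{\pi(h)}\eta\int_0^{\tau_*}E_h^\tau(x)\,d\tau .
\]
Suppose that $N_h(x)=nq_h(\sigma)$ is in the core. Then
$E_h^\tau(x)=\exp\{u_h(\sigma)-n\kl(q_h(\sigma)\|q_h(\tau))\}$. For
$|\tau-\sigma|\le\tau_*/s$, (B1) and the inequality
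$\kl(q\|q')\le(q-q')^2/(q'(1-q'))$ show that the subtracted term is
$\lesssim1$. Therefore
\[
D(h,x)\gtrsim\pi(h)\,s\,e^{u_h(\sigma)}.
\]
Next, (B1) and $\tau_*\le1$ give $g_h/(q(1-q))\gtrsim\beta_h$. Hence, with
$q=q_h(\tau)$,
\[
-u_h'(\tau)=n(L_h-q)\log\Big(1+\frac{L_h-q}{q(1-L_h)}\Big)
\gtrsim ng_h\beta_h\asymp1/\eta .
\]
By (B3), the times $\sigma\in[0,\tau_*]$ at which $u_h(\sigma)\in[l,l+1)$ for
some $h$ lie in one interval of length $\lesssim\eta$. So for a universal
$C_2\ge1$,
\begin{equation}
\label{windows}
A\lesssim\max_{0\le i\le\tau_*/\eta}\ \sum_hD(h,X)\,
\ind{\beta_h|N_h(X)-nq_h(i\eta)|\le C_2},
\end{equation}
where $i$ is an integer. We call the condition in the indicator {\em window
$i$}.

We will {\em discard} parts of the occupation measure of total mass
$\lesssim b^2$. By Markov's inequality, their density summed over $h$ is at
most $\lambda$ outside an event of probability $\lesssim b^2/\lambda$. They
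can therefore be ignored in \eqref{windows}.

\medskip\noindent{\em Step 1: the release time.}
Let
\[
G=\Big\{x:\ \eta^{-1}\int_0^{2\tau_*}M^\tau(x)\,d\tau\le\lambda s^2\Big\},
\qquad\rho=\inf\{\tau\ge0:X(\tau)\in G\}.
\]
Since $\PP(X\notin G)\lesssim1/\lambda$, we need only consider $x\in G$. For
such $x$, only times $\tau\ge\rho$ contribute to $D(h,x)$. We call $\tau-\rho$
the {\em age}. By the strong Markov property, for $\tau\ge\rho$ the
conditional mean of $M^\tau(X(\tau))$ given the past at time $\rho$ is
$M^{2\tau-\rho}(X(\rho))$. As $X(\rho)\in G$, Markov's inequality gives
\begin{equation}
\label{high}
\text{the occupation of }\{\tau\ge\rho,\ M^\tau(X(\tau))>\lambda s^2\}
\text{ is at most }1 .
\end{equation}

\medskip\noindent{\em Step 2: a clock common to all objects.}
Define $\vartheta_h(k)$ by $nL_h-k=ng_h(1-1/n)^{\vartheta_h(k)}$. On the range
of $h$ we have $\vartheta_h'\asymp1/g_h\asymp T\beta_h$. The number
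$\vartheta_i=\vartheta_h(nq_h(i\eta))=i\eta/|\log(1-1/n)|$ does not depend on
$h$. Write $N(\tau)=N_h(X(\tau))$ for the count of the planted object. Let
$\zeta$ be the first time at which $N(\tau)$ is out of range or
$R_\tau>3n\tau_*/2$. On the event $\{\rho<\zeta,\ \rho\le\tau_*\}$ set
\[
\Gamma_\tau=\lfloor\vartheta_h(N(\rho))\rfloor+R_\tau-R_\rho\qquad(\tau\ge\rho).
\]

At a ring the count has mean increment $L_h-N/n$ and variance
$L_h(1-L_h)+(N/n)(1-N/n)$. So, given $h$,
\[
Y_\tau=\beta_h\,(nL_h-N(\tau))\,(1-1/n)^{-R_\tau}
\]
is a martingale. Up to time $\zeta$ its jumps are $\lesssim1$, and by (B2) its
predictable variation grows at a rate $\lesssim\kappa/\eta$. Its initial value
is a rescaled binomial variable with mean $\beta_hng_h$ and variance
$\asymp s^2$. Moreover,
\[
\vartheta_h(N(\tau))-R_\tau=\frac{\log(Y_\tau/(\beta_hng_h))}{\log(1-1/n)},
\]
and if $\zeta>0$, then up to time $\zeta$ the right side is a function of
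$Y_\tau$ with Lipschitz constant $\lesssim T$.

Recall that $n\tau_*\asymp s^2T$. By Bernstein's inequality, outside
$\QQ$-probability $Ce^{-cs^2}$ we have $\zeta>0$, $R_{\tau_*}\le3n\tau_*/2$,
and $|\vartheta_h(N(\tau))-R_\tau|\le n\tau_*/4$ up to time
$\min(\zeta,\tau_*)$. These force $\zeta>\tau_*$. Now let $\Delta$ run over
the powers of $2$ in $[1,\tau_*/\eta]$, and apply the inequality to the
stopped martingale on each interval $[\rho,\rho+2\Delta\eta]$. We find that,
outside $\QQ$-probability $\lesssim s^{-2}$, we have $\zeta>\tau_*$ and the
following holds for all $\Delta$, all $i$ and all $\tau\le\tau_*$:
\begin{equation}
\label{clock}
\begin{gathered}
\text{if }0\le\tau-\rho\le2\Delta\eta\text{ and }N(\tau)\text{ is in window }i,\text{ then}\\
|\Gamma_\tau-\vartheta_i|\le W_\Delta:=CT\big(\sqrt{\kappa\Delta b}+b\big).
\end{gathered}
\end{equation}
We discard the exceptional event, whose occupation is $\lesssim1$.

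For $j\in\mathbb Z$, let $U_j$ be the density of $X(\tau)$ under
$\eta^{-1}d\tau\otimes\QQ$, now taken over all $\tau\ge0$ and restricted to
\[
\{\rho<\zeta,\ \rho\le\tau_*,\ \tau\ge\rho,\ jT\le\Gamma_\tau<(j+1)T\}.
\]
Let $S$ be the self-adjoint Markov operator that redraws one uniformly chosen
coordinate. Let $\nu_r$ be the density of $X(\rho)$ on
$\{\rho<\zeta,\rho\le\tau_*,\Gamma_\rho=r\}$. The waiting times between rings
have mean $1/n$ and are independent of the moves, so
\[
U_j=\frac1T\sum_{jT\le r<(j+1)T}\ \sum_{r'\le r}S^{r-r'}\nu_{r'} .
\]
Thus $U_j\ge S^TU_{j-1}$ and $\E U_j\le1$, and $U_j=0$ for $j\le-s^3$.
Proposition \ref{maximal} gives
\begin{equation}
\label{umax}
\PP\big(\max_{j\le s^3}U_j>\lambda\big)\lesssim b^2/\lambda .
\end{equation}

\medskip\noindent{\em Step 3: close copies disappear.}
Fix $x$. In case P let $f_h=\beta_h(\ell_h-L_h)$, with the scalar product of
$L^2(P)$. In case S let $f_h=\beta_h(\ell_h-N_h(x)/n)$, with the scalar product
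given by the empirical distribution of $x$. If $N_h(x)$ is in range, then
$\|f_h\|^2\asymp\kappa/T$. Choose $\varrho$ with $\varrho^2\asymp\kappa/T$ such
that $\|f_h\|\ge4\varrho$ in that situation. Call $h$ {\em crowded} at $x$ if
$N_h(x)$ is in range and
\[
\sum_{h':\ \|f_{h'}-f_h\|\le\varrho}D(h',x)\ge\lambda s^{-5}.
\]
We claim that
\begin{equation}
\label{crowd}
\text{the occupation of }\{\tau\ge\rho,\ h\text{ is crowded at }X(\tau)\}
\text{ is }\lesssim b .
\end{equation}

Among the objects crowded at $x$, choose a maximal set of {\em centers} at
mutual distances greater than $2\varrho$. Their number is at most
$s^5\sum_hD(h,x)/\lambda$, whose mean under $P^n$ is $\lesssim s^7/\lambda$.
Each crowded $h$ is within $2\varrho$ of a center $h_0$, and then
\begin{equation}
\label{inner}
\langle f_{h_0},f_h\rangle\ge\|f_h\|^2/2 .
\end{equation}

Let $\eps=b\eta$ and $\eps'=1-e^{-\eps}$, so that $n\eps'\asymp bT$. Fix
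$\tau\in[\eps,\tau_*]$, and let $\mathcal J$ be the set of coordinates redrawn
during $(\tau-\eps,\tau]$. For each center $h_0$ at $x=X(\tau)$ we define an
event $\mathcal E(h_0)$, using a small universal constant $c_2$.

{\em Case P.} The event is
\[
|\mathcal J|\ge n\eps'/2\quad\text{and}\quad
-\sum_{j\in\mathcal J}f_{h_0}(X_j(\tau-\eps))\ge c_2|\mathcal J|/T .
\]
Under $\St$, given $x$ and $\mathcal J$, the old values $X_j(\tau-\eps)$,
$j\in\mathcal J$, are i.i.d.\ with law $P$. The terms of the sum are then
centered, with variance $\lesssim1/T$. Under $\QQ$, given $h$, $x$ and
$\mathcal J$, the old values are i.i.d.\ with density
$e_h^{\tau-\eps}=1-\gamma(\ell_h-L_h)$, where
$\gamma\asymp g_h/(L_h(1-L_h))$. If \eqref{inner} holds, $-f_{h_0}$ has mean
$\gamma\langle f_{h_0},f_h\rangle/\beta_h\gtrsim\beta_hg_h\asymp1/T$. Its
second moment is at most
$(1+\gamma)\|f_{h_0}\|^2\lesssim\kappa/T+\beta_h^2g_h\lesssim1/T$. Also
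$\QQ(|\mathcal J|<n\eps'/2)\le e^{-cb}$.

{\em Case S.} The event is $\sum_{j\in\mathcal J}f_{h_0}(x_j)\ge c_2b$. Under
$\St$, given $x$, the coordinates belong to $\mathcal J$ independently with
probability $\eps'$. The sum is then centered, with variance $\lesssim b$.
Under $\QQ$, given $h$ and $x$, they belong to $\mathcal J$ independently with
probabilities
\[
\eps'/e_h^\tau(x_j)=\eps'\big(1+\gamma(\ell_h(x_j)-q)\big),\qquad
q=q_h(\tau),\quad\gamma=\frac{L_h-q}{q(1-q)} .
\]
If $h$ is in range and \eqref{inner} holds, the sum has mean
$n\eps'\gamma\langle f_{h_0},f_h\rangle/\beta_h\gtrsim n\eps'\beta_hg_h\asymp b$.
Its variance is at most $n\eps'(1+\gamma)\|f_{h_0}\|^2\lesssim b$.

In both cases $|f_{h_0}|\le1$, so Bernstein's inequality gives two conclusions.
First, $\St(\mathcal E(h_0)\mid X(\tau)=x)\lesssim e^{-cb}$ for each center.
Second, the $\QQ$-probability that $h$ is crowded at $X(\tau)$ while no
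$\mathcal E(h_0)$ occurs is $\lesssim e^{-cb}$. Here $c$ does not depend on
$C_1$. For the path and the rings on $[\tau-\eps,\tau]$, the density of $\QQ$
with respect to $\St$ is $M^{\tau-\eps}(X(\tau-\eps))$. Hence
\[
\QQ\big(h\text{ is crowded at }X(\tau),\ M^{\tau-\eps}(X(\tau-\eps))\le\lambda s^2\big)
\lesssim e^{-cb}(1+s^9)\lesssim s^{-2}.
\]
The times of age less than $\eps$ have occupation at most $b$. By \eqref{high},
the later times with $M^{\tau-\eps}(X(\tau-\eps))>\lambda s^2$ have occupation
at most $1$. This proves \eqref{crowd}.

\medskip\noindent{\em Step 4: the counts spread out.}
Call a time $\sigma\le\tau_*$ {\em clean} if $\rho\le\sigma<\zeta$,
$M^\sigma(X(\sigma))\le\lambda s^2$, and $h$ is not crowded at $X(\sigma)$.
By Step 2, \eqref{high} and \eqref{crowd}, the times $\sigma\ge\rho$ that are
not clean have occupation $\lesssim b$. Let $D_0\le D$ be the occupation
density of the clean times. By the definition of clean times,
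\begin{equation}
\label{bounded}
\sum_hD_0(h,x)\lesssim\lambda s^4\qquad\text{for all }x.
\end{equation}

Discard the times of age less than $\eta$. For each $\Delta$, discard the times
$\tau$ of age in $[\Delta\eta,2\Delta\eta)$ for which $\tau-\Delta\eta$ is not
clean. The total discarded mass is $\lesssim b^2$, as announced.

Let
\[
\varphi(y)=2\int_{-1}^1(1-|\omega|)e^{\ii\omega y}d\omega
=2\Big(\frac{\sin(y/2)}{y/2}\Big)^2\ge\ind{|y|\le1}.
\]
Consider the occupation measure of the clean times $\sigma$, put
$\tau=\sigma+\Delta\eta$, and multiply this measure by
\begin{equation}
\label{weights}
\varphi\Big(\frac{\beta_h(N(\tau)-nq_h(i\eta))}{C_2}\Big)\,
\varphi\Big(\frac{\Gamma_\tau-\vartheta_i}{W_\Delta}\Big).
\end{equation}
Let $B_{\Delta,i}$ be the resulting density of $X(\tau)$. By \eqref{clock}, the
remaining times of age in $[\Delta\eta,2\Delta\eta)$ contribute at most
$B_{\Delta,i}$ to window $i$ in \eqref{windows}. Expanding the first factor of
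\eqref{weights} gives
\[
B_{\Delta,i}\le2\int_{-1}^1|B^\omega_{\Delta,i}|\,d\omega ,
\]
where in $B^\omega_{\Delta,i}$ the first $\varphi(y)$ is replaced by
$e^{\ii\omega y}$. We split the integral at
$\omega_\Delta=\min(1,C_3\sqrt{b/(\kappa\Delta)})$, for a large universal
$C_3$.

{\em Low frequencies.} Since $\varphi(y)\lesssim1/(1+y^2)$,
\[
|B_{\Delta,i}^\omega|\lesssim\frac{W_\Delta}T\max_{j\le s^3}U_j+B'_\Delta ,
\]
where $B'_\Delta$ is the density of the part with $\Gamma_\tau>s^3T$, taken
without the weights \eqref{weights}. At clean times
$\Gamma_\sigma\lesssim s^2T$, and $\Gamma_\tau-\Gamma_\sigma$ is Poisson with
mean $\Delta T\lesssim s^2T$. Hence $\sum_\Delta\E B'_\Delta\lesssim1$. Now
\[
\omega_\Delta\,W_\Delta/T\lesssim b .
\]
By \eqref{umax}, outside probability $\lesssim b^2/\lambda$ the low
frequencies contribute $\lesssim b\lambda$ to every $B_{\Delta,i}$.

{\em High frequencies.} Let $\omega_\Delta<|\omega|\le1$, and put
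$\omega'=\omega/C_2$ and $t=\Delta\eta$. Expand the second factor of
\eqref{weights} as well, and use the Markov property at time $\sigma$. This
writes $B^\omega_{\Delta,i}(x)$ as twice an average, over a real frequency
$\psi$, of functions
\[
\E_\St\Big[e^{\ii\psi R_t}\sum_hF_\psi(h,X(0))\,
e^{\ii\omega'\beta_hN_h(X(t))}\ \Big|\ X(t)=x\Big],
\qquad|F_\psi|\le D_0 .
\]
The factor $e^{\ii\psi R_t}$ has modulus $1$ and is common to all $h$. By
Jensen's inequality,
\begin{equation}
\label{square}
\E|B^\omega_{\Delta,i}|^2\le4\,\E\sum_{h,h'}D_0(h,X)D_0(h',X)\,\chi_{h,h'}(X),
\end{equation}
where, with $\xi=\beta_h\ell_h-\beta_{h'}\ell_{h'}$ and $p=1-e^{-t}$,
\[
\chi_{h,h'}(x)=\prod_{j=1}^n\big|(1-p)e^{\ii\omega'\xi(x_j)}+p\,\phi_P\big| .
\]
Here $\phi_P$ is the mean of $e^{\ii\omega'\xi}$ under $P$. Let $\phi_x$ be its
mean under the empirical distribution of $x$. For $|z|\le1$ we have
$|1-p+pz|^2\le1-2p(1-p)(1-\mathrm{Re}\,z)$, so
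\[
\chi_{h,h'}(x)\le\exp\{-np(1-p)(1-|\phi_x||\phi_P|)\}.
\]
Because $|\omega'\xi|\le1$, each of the two means satisfies
$1-|\phi|\gtrsim\omega^2\,\mathrm{Var}(\xi)$, with the variance taken under the
corresponding law. One of these two variances is $\|f_h-f_{h'}\|^2$.
Therefore $\chi_{h,h'}\le\exp(-c\,\Delta T\omega^2\|f_h-f_{h'}\|^2)$. For large
$C_3$, this is at most $e^{-b}$ when $\|f_h-f_{h'}\|>\varrho$.

If $D_0(h,x)>0$, then $h$ is in range and not crowded at $x$. Splitting the
sum over $h'$ in \eqref{square} at distance $\varrho$, and using
\eqref{bounded}, we obtain
\[
\E|B^\omega_{\Delta,i}|^2\lesssim s^2\big(\lambda s^{-5}+e^{-b}\lambda s^4\big)
\lesssim\lambda s^{-3}.
\]
There are $\lesssim s^3$ pairs $(\Delta,i)$. By the inequalities of Minkowski
and Chebyshev, outside probability $\lesssim1/\lambda$ the high frequencies
contribute at most $\lambda$ to every $B_{\Delta,i}$.

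Summing over the $\lesssim b$ values of $\Delta$ in \eqref{windows} gives
$A\lesssim b^2\lambda$, outside probability $\lesssim b^2/\lambda$. \qed

\subsection{Binomial estimates}

For $0<L<1$ and an integer $0\le k<nL$, write $q=k/n$ and
\[
d=nL-k,\quad v=nq(1-q),\quad V=nL(1-L),\quad u=n\,\kl(q\|L),\quad
r=\frac{\min(d,v)}{\sqrt v},
\]
with $r=0$ if $k=0$. We will use the following elementary facts:
\begin{equation}
\label{facts}
\begin{gathered}
|v-V|\le d,\qquad v\le\min(k,n-k)\le2v,\qquad
u=n\int_q^L\frac{y-q}{y(1-y)}\,dy,\\
e^u\,\PP(\Bin(n,L)=k)=\PP(\Bin(n,q)=k)\asymp(1+v)^{-1/2}.
\end{gathered}
\end{equation}
In particular, the derivative of $u$ with respect to
$\mathrm{logit}\,L=\log\frac L{1-L}$ is $d$.

\begin{lemma}
\label{tail}
We have $r^2\le4u$ and $\PP(\Bin(n,L)\le k)\gtrsim e^{-u}/(1+r)$.
\end{lemma}
\begin{proof}
Both claims are clear for $k=0$. For $q\le y\le q+\min(d,v)/n$ we have
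$y(1-y)\le2q(1-q)$, so the integral in \eqref{facts} gives the first claim.

For the second, let $Y\sim\Bin(n,q)$ and
$\gamma=\log(1+\frac{L-q}{q(1-L)})$. The tail equals
$e^{-u}\sum_{i\ge0}e^{-\gamma i}\,\PP(Y=k-i)$. For $i\le\sqrt v/2$,
\[
\frac{\PP(Y=k-i)}{\PP(Y=k)}=\prod_{j<i}\frac{1-j/k}{1+(j+1)/(n-k)}
\ge1-\frac{i^2}v\ge\frac34 .
\]
If $d\ge v/2$, then $r\ge\sqrt v/2$ and the term $i=0$ suffices. Otherwise
$1-L\ge(1-q)/2$, so that $\gamma\le2d/v$, and we sum over
$i\le\min(\sqrt v/2,\,v/d)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $0<L_h<1$ and $N_h<nL_h$, let $u_h$ and $r_h$ be the values of $u$ and $r$
at $(N_h,L_h)$, and put
\[
w_h=\frac{(1+r_h)\,e^{u_h}}{\log^8(e+r_h)}.
\]
In all other cases put $w_h=1$; both $p$-values are then almost surely at
least $1/2$. Clearly $w_h\gtrsim1/\pc_h$. Lemma \ref{tail} and
$u_h\le\log(1/\pb_h)$ give $w_h\gtrsim1/(\pb_h\,\LL(\pb_h)^8)$. Since
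$t\,\LL(t)^8$ is increasing up to a constant factor, it suffices to prove that
\begin{equation}
\label{goal}
F=\sup_{y>0}y\,\pi\{h:w_h>y\}\quad\text{satisfies}\quad
\PP(F>\lambda)\lesssim1/\lambda .
\end{equation}
We may assume that $\HH$ is finite. Indeed, if $F_M$ is computed from the
empirical distribution of $M$ independent draws from $\pi$, then
$F\le\liminf_MF_M$ almost surely, and Fatou's lemma applies. We may then also
assume that $\mathcal Z$ is finite, by recording only the loss patterns.

For each power of two $s\ge s_0$, let
\[
A_s=\sup_{l\in\mathbb N}s\,e^l\,\pi\{h:\ s\le r_h<2s,\ l\le u_h<l+1\},
\]
and let $A_0=\sum_h\pi(h)e^{u_h}\ind{r_h<s_0}$. Only objects for which $r_h$ is
defined are counted. Summing a geometric series over $l$ gives
\begin{equation}
\label{sum}
F\lesssim1+A_0+\sum_sA_s/(\log s)^8 .
\end{equation}

We have $\E A_0\lesssim1$. Indeed, fix $L$. There are $\lesssim1$ counts $k$
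with $v\le4s_0^2$. Every other count with $r<s_0$ satisfies
$d\le s_0\sqrt v\le v/2$, so that $v\asymp V$, and there are
$\lesssim\sqrt V$ such counts. Now use the last line of \eqref{facts}.

We prove below that
\begin{equation}
\label{scale}
\PP(A_s>\lambda)\lesssim(\log s)^5/\lambda .
\end{equation}
Granting this, the term $s=2^j$ of \eqref{sum} exceeds $\lambda j^{-3/2}$ with
probability $\lesssim j^{-3/2}/\lambda$. A union bound then gives
\eqref{goal}.

\medskip\noindent{\em Anchors.}
Fix $s$ and $L$, and let $K$ be the set of counts with $s\le r<2s$. We can
choose $\lesssim1$ {\em anchors} $k_*\in K$ such that each $k\in K$ is within
$s\sqrt{v(k_*)}/200$ of some anchor $k_*$. To see this, note that the counts
with $d\ge v$ have $s^2\le v<4s^2$, so they lie within $8s^2$ of $0$ or of $n$.
The counts with $d<v$ have $v>s^2$ and $d\asymp s\sqrt v$. By $|v-V|\le d$ they
satisfy $v\asymp V+s^2$, so they lie within $Cs\sqrt{V+s^2}$ of $nL$.

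Replace each $h$ by one copy for each of its anchors. The total weight is now
$\lesssim1$. From here on, $d$ and $v$ denote the values at the anchor, so that
\[
s^2\le s\sqrt v\le\min(d,v).
\]
Sort the copies into classes. Those with $v>s^6$ are sorted by the integer
$l_*=\lfloor u(k_*,L_h)\rfloor$. The others are sorted by the pair
$(k_*,l_*)$.

\medskip\noindent{\em Each class is a block.}
In a class of the first kind, $s\sqrt v\le d<2s\sqrt v$ and $V\asymp v$. In a
class of the second kind, $v$ is constant and $\mathrm{logit}\,L_h$ varies by at
most $1/\min d\le s^{-2}$. So $V$ varies by a bounded factor, and $d$ varies by
$\lesssim V/d\le v/d+1\lesssim d/s^2$. In both cases $s\sqrt v/d$ varies by a
factor at most $2$, and $V/v$ by a bounded factor.

Let the subscript $0$ refer to one member of the class, and set
\[
\beta_h=\frac s{\sqrt v},\quad
\tau_*=\frac{s\sqrt{v_0}}{20\,d_0},\quad
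g_h=\frac dne^{\tau_*/2},\quad
T=\Big\lceil\frac n{\beta_0d_0}\Big\rceil,\quad
\kappa=\frac{T\beta_0^2\max(v_0,V_0)}n .
\]
Then $nq_h(\tau_*/2)=k_*$ and $s\sqrt v/40\le\tau_*d\le s\sqrt v/10$. It
follows that the core contains every count within $s\sqrt v/200$ of $k_*$. It
also follows that $|nq_h(\tau)-k_*|\le v/5$ on $[-\tau_*,2\tau_*]$, so that
$q_h(\tau)>0$ and $nq_h(\tau)(1-q_h(\tau))\asymp v$ there. This gives (B1) and
(B2), and we have $\kappa\lesssim\beta_0(2v_0+d_0)/d_0\le3$.

It remains to check (B3). Put $\tau'=\tau-\tau_*/2$. In a class of the first
kind, the integral in \eqref{facts} gives
\[
u_h(\tau)=\frac{d^2}{2v}e^{-2\tau'}+O(s^3/\sqrt v)=l_*e^{-2\tau'}+O(1).
\]
In a class of the second kind, regard $u_h(\tau)$ as a function of $L=L_h$,
with $nq=nq_h(\tau)=k_*+(nL-k_*)(1-e^{-\tau'})$. Its derivative with respect to
$\mathrm{logit}\,L$ is
\[
n(L-q)-V(1-e^{-\tau'})\log\Big(1+\frac{L-q}{q(1-L)}\Big).
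\]
The first term is $\asymp d$. By $\log(1+y)\le y$, the second has modulus
$\lesssim\tau_*d\,L/q\lesssim s\sqrt v\,(1+d/v)\lesssim d$. Since
$\mathrm{logit}\,L$ varies by $\lesssim1/d$, (B3) follows.

\medskip\noindent{\em Summing the classes.}
Call a class {\em active} at level $l$ if one of its members has
$l\le u(k,L_h)<l+1$ for some count $k$ within $s\sqrt v/200$ of its anchor.
There are $\lesssim s^2$ classes of the first kind altogether. For the second
kind there are $\lesssim s^{10}$ possible pairs $(k_*,k)$. For each pair,
$u(k,L)$ increases in $\mathrm{logit}\,L$ at least half as fast as $u(k_*,L)$
over the relevant values of $L$, so $l$ determines $l_*$ up to $\lesssim1$
choices. Thus at most $s^{11}$ classes are active at any one level.

Let $A^{(c)}$ be the variable of Proposition \ref{block} for the class $c$.
Then $\PP(A^{(c)}>y)\le a_c/y$ for all $y$, with
$\sum_ca_c\lesssim(\log s)^4$. Also, $A_s$ is at most the largest sum of at
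most $s^{11}$ of these variables. So if $A_s>2\lambda$, then either some
$A^{(c)}$ exceeds $\lambda$, or
\[
\sum_cA^{(c)}\,\ind{\lambda s^{-11}<A^{(c)}\le\lambda}>\lambda .
\]
The first event has probability at most $\sum_ca_c/\lambda$. The sum in the
second has mean at most $(1+11\log s)\sum_ca_c$. This proves \eqref{scale},
and with it the theorem. \qed

\end{document}
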